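\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}\renewcommand{\P}{\mathbb{P}}\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cJ}{\mathcal{J}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ht}{Ht}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\vol}{vol}

\title{Tangent lattices and small points of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
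Fix $g\ge2$, and let $J_f$ be the Jacobian of $y^2=f(x)$, where $f=x^{2g+1}+c_2x^{2g-1}+\dots+c_{2g+1}\in\Z[x]$ has height at most $X$. For every sufficiently large constant $A$, we count the $f$ for which $J_f(\Q)$ has a nonzero point of canonical height at most $A\log\Ht(f)$. The answer is $\kappa_gX^{(2g+1)^2/2}$, with a power-saving error term and an explicit constant $\kappa_g$ which does not depend on $A$. The same formula counts the curves with an unexpected algebraic point of degree less than $g$, of any height.

The upper bounds assume Vojta's inequality with truncated counting function, a proof of which was announced in December 2026.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} Let $g\ge1$. To a polynomial
\[f(x)=x^{2g+1}+c_2x^{2g-1}+\dots+c_{2g+1}\in\Z[x]\]
with discriminant $\Delta(f)\neq0$ we attach the curve $C_f:y^2=f(x)$, its point at infinity $P_\infty$, and its Jacobian $J_f$, with theta divisor $\Theta$ and canonical height $\widehat h_\Theta$. Let $\cF(X)$ be the set of such polynomials with $\Ht(f)=\max|c_i|^{1/i}\le X$. It has $\asymp X^D$ elements, where $D=g(2g+3)$.

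The Lang--Silverman conjecture predicts that a Zariski dense rational point has height at least a fixed multiple of the height of the abelian variety. Laga and Thorne \cite{LT1,LT2} proved that $100\%$ of polynomials $f$ satisfy
\begin{equation}\label{eq_LS}
\widehat h_\Theta(P)> A\log\Ht(f)\quad\text{for all }P\in J_f(\Q)-\{0\},
\end{equation}
provided that $A<(3g-1)/2$. For $g=1$ there is earlier work of Le Boudec \cite{LB}. Two questions arise: how large can $A$ be, and which curves are the exceptions?

Looper and Yap \cite{LY} have since proved the Lang--Silverman conjecture over function fields of characteristic $0$, and Gao and Gu \cite{GG} have deduced it over number fields from a Szpiro-type conjecture. These results give one positive constant. They do not address large $A$, for which \eqref{eq_LS} fails infinitely often. To treat that range we use the following case of the conjecture of Vojta \cite{Voj98}.

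\begin{quote}
\textbf{(V)} Let $T/\Q$ be a smooth projective variety, $\Lambda\subset T$ a simple normal crossings divisor, $h$ an ample height, and $\epsilon>0$. Then every $t\in T(\Q)$ outside a proper closed subset satisfies
\[h_{K_T+\Lambda}(t)\le N^{(1)}(t,\Lambda)+\epsilon h(t)+O(1).\]
Here $N^{(1)}(t,\Lambda)$ is the sum of $\log p$ over the primes at which $t$ meets $\Lambda$ in a fixed integral model.
\end{quote}
A proof of Vojta's conjecture was announced in December 2026 \cite{OAI}; see also the report of two announced proofs of the truncated form in \cite{Blow}. We have not verified these proofs, and so we keep (V) as an explicit hypothesis.

\paragraph{Results of this paper.} Let $N_A(X)$ be the number of $f\in\cF(X)$ for which \eqref{eq_LS} fails. Put
\[E=D-g+\tfrac12=\tfrac12(2g+1)^2.\]
For $g\ge2$, put $\kappa_g=\frac{\zeta(2g-1)}{2\zeta(2g)}\vol(\mathcal B_g)$, where
\[\mathcal B_g=\{(c_2,\dots,c_{2g},x,y)\in\R^{2g+1}:|c_i|\le1,\ |y^2-x^{2g+1}-c_2x^{2g-1}-\dots-c_{2g}x|\le1\}.\]

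\begin{theorem}\label{thm_main}
Assume \textup{(V)}. There are constants $A_0,\eta>0$, depending only on $g$, such that for every $A\ge A_0$ the following hold.
\begin{enumerate}
\item If $g\ge2$, then $N_A(X)=\kappa_gX^E+O_A(X^{E-\eta})$. All but $O_A(X^{E-\eta})$ of the polynomials counted have $C_f(\Q)\ne\{P_\infty\}$.
\item If $g=1$, then $X^{9/2}\ll N_A(X)\ll_{A,\epsilon}X^{9/2+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq_LS} holds in density $1$ with any constant. For $g\ge 2$ and large $A$, the proportion of exceptions has exact order $X^{1/2-g}$. Increasing $A$ does not even change the leading coefficient: almost every Jacobian with a small point comes from a curve with a second rational point.

On the theta divisor, the restriction on the height can be removed. Call an algebraic point $(x,y)$ of $y^2=f(x)$ \emph{unexpected} if $y\in\Q(x)$.

\begin{theorem}\label{thm_theta}
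Assume \textup{(V)}, and let $g\ge2$. The number of $f\in\cF(X)$ with $\Theta(\Q)\ne\{0\}$ is $\kappa_gX^E+O(X^{E-\eta})$. So is the number for which $C_f$ has an unexpected point of degree less than $g$. In particular, $100\%$ of the curves $C_f$ have no such point.
\end{theorem}

Poonen and Stoll \cite{PS} proved unconditionally that $C_f(\Q)=\{P_\infty\}$ for a proportion of $f$ which tends to $1$ as $g\to\infty$. Unexpected points of higher degree were studied by Gunther and Morrow \cite{GM}. The main term above is of the kind computed in genus $2$ by Stoll \cite{Sto}.

The lower bounds in both theorems are unconditional. We do not reach the expected typical size of $\widehat h_\Theta(P)$, which is a power of $\Ht(f)$. Our method gives no explicit rate of growth for $\widehat h_\Theta(P)/\log\Ht(f)$.

\paragraph{Methods.} The tangent space at a rational point is a Euclidean lattice. Following Peyre \cite{Pey}, think of the point as free if this lattice has no quotient of very negative degree. We deduce from (V) that general points are free. This is a statement of the type of Vojta's tautological conjecture \cite{Voj11}, which is modelled on an inequality of McQuillan. The proof uses the theorem of Campana and P\u aun on positive foliations, and Campana's idea of the orbifold base of a fibration.

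Freeness, applied at many scales, bounds the number of rational points in terms of the degrees of their tangent lattices. This is an upper bound of Batyrev--Manin type \cite{BM}. The idea of obtaining such bounds by applying Vojta's conjecture to products is due to McKinnon \cite{McK}.

We apply the bound to every subvariety $Z$ of the universal Jacobian. If the fibres of $Z$ have dimension $k\ge 1$, then the differentials $x^{i-1}dx/2y$ with $i\le k$ give a saving of $X^{k(2g-k)/2}$. For $g\ge2$, only families of curves can therefore contribute to the main term. There are infinitely many such families, and the central step is to classify those which do contribute. On such a family, the Jacobian determinant of any $2g+1$ nearly integral functions is again nearly integral, and has a predictable size. When that size is a negative power of $X$, the determinant must vanish. The resulting differential equations force $Z$ to dominate the universal curve.

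\paragraph{Structure of this paper.} In \S\ref{sec_lattices} we prove the counting bound. In \S\ref{sec_forms} we apply it to the universal Jacobian, and in \S\ref{sec_rigid} we treat families of curves. The two theorems are proved in \S\ref{sec_applications}.

\section{Tangent lattices and counting}\label{sec_lattices}

We assume (V) from now on. Varieties are over $\Q$, and $h\ge1$ denotes an ample height on a compactification. A property holds at \emph{general} points if it holds on a dense open subset. If $\phi$ is a rational map, then $h(\phi(x))\ll h(x)$ at general points. If $\phi$ is generically finite, then also $h(x)\ll h(\phi(x))$ at general points. An irreducible variety with dense rational points is geometrically irreducible, so only geometrically irreducible varieties need to be considered in our Noetherian inductions.

\subsection{Degrees of lattices}

Let $V$ be a $\Q$-vector space with a lattice and a Euclidean norm, and hence with a norm $\|\cdot\|_v$ at each place. Its degree is $\deg V=-\log\operatorname{covol}V$. Equivalently,
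\begin{equation}\label{eq_degree}
\deg V=\sum_v\log\|\Omega\|_v\quad\text{for any nonzero }\Omega\in\det V^\vee.
\end{equation}
Subspaces and quotients inherit norms, and the degree is additive in exact sequences. We set
\[d^+(V)=\max_{W\le V}\deg W,\qquad d^-(V)=d^+(V)-\deg V=\max_{W\le V}\,(-\deg V/W).\]
Both numbers are nonnegative, and $d^-(V)=d^+(V^\vee)$.

A family of linear maps or tensors is \emph{bounded} if its $v$-adic norms are at most constants $C_v$, with $C_p=1$ for almost all $p$. For bounded isomorphisms $V\to V'$ we have $\deg V\le\deg V'+O(1)$.

For a smooth projective variety $M$, we fix an integral model and a metric for its tangent bundle. Then $T_xM$ is a lattice for each $x\in M(\Q)$, and $\deg T_xM=-h_{K_M}(x)+O(1)$. Derivatives of morphisms are bounded. If $Z\subset M$ is a reduced closed subscheme, we give the Zariski tangent space $T_xZ$ the norms induced from $T_xM$.

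\subsection{General points are free}

\begin{proposition}\label{prop_free}
Let $M$ be smooth, projective and geometrically irreducible, and let $\epsilon>0$. Then $d^-(T_xM)\le\epsilon h(x)$ for general $x\in M(\Q)$.
\end{proposition}

\begin{proof}
Suppose not. Then for some $r$ there is a dense set of points $x$ admitting an $r$-dimensional subspace $W_x\le(T_xM)^\vee$ of degree greater than $\epsilon h(x)$. The pairs $(x,W_x)$ are rational points of a Grassmann bundle over $M$, with tautological subbundle $\mathcal W$. Since $\det\mathcal W^\vee$ is relatively ample, they have height $\ll h(x)$.

Choose a component of the Zariski closure of these pairs which dominates $M$, and a resolution $N$ of it. Among the lifts of the pairs, choose a sequence $z_n\in N(\Q)$ which meets each proper closed subset only finitely often. After passing to a subsequence, the limit
\[\alpha(L)=\lim_n h_L(z_n)/h(z_n)\]
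exists for every line bundle $L$ on $N$. It depends only on the numerical class of $L$, and is nonnegative if $L$ is effective. Extending by Galois averaging, we obtain a Galois-invariant element $\alpha$ of the dual of the pseudoeffective cone of $N_{\overline\Q}$. This dual is the movable cone \cite{BDPP}. The pullback of $\mathcal W$ is a subsheaf of $\Omega^1_N$ with $\alpha(\det\mathcal W)>0$.

Let $\cG\le T_N$ be the step of the Harder--Narasimhan filtration for $\alpha$ which collects the positive slopes. It is defined over $\Q$, by uniqueness. All slopes of $T_N/\cG$ are at most $0$. At least one is negative, because of $\mathcal W$. Hence
\begin{equation}\label{eq_negative}
\alpha(\det(T_N/\cG))<0.
\end{equation}
Tensor products of $\alpha$-semistable sheaves are semistable modulo torsion \cite{GKP}. The Lie bracket $\bigwedge^2\cG\to T_N/\cG$ therefore vanishes, and $\cG$ is a foliation. By \cite[Theorem 1.1]{CP}, a foliation whose slopes for some movable class are all positive has algebraic leaves. So $\cG$ is generically the kernel of $d\pi$, for a dominant rational map $\pi:N\dashrightarrow T$ defined over $\Q$. (If $\cG=0$, take the identity.) Let $e=\dim T$.

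By weak toroidalization \cite[Theorem 1.1]{ADK}, we can choose a smooth projective model $T$, a smooth projective modification $N'\to N$, and simple normal crossings divisors $\Lambda\subset T$ and $\Lambda'\subset N'$, so that $\pi:(N',\Lambda')\to(T,\Lambda)$ is toroidal. Then $\pi^{-1}\Lambda\subset\Lambda'$, and $\pi^*\Omega^1_T(\log\Lambda)$ is a subbundle of $\Omega^1_{N'}(\log\Lambda')$.

For general $z\in N'(\Q)$, put $t=\pi(z)$. Let $\ell_z\le\Omega^e_{N',z}$ be the line $\pi^*\Omega^e_{T,t}$, with the induced norms. Its degree for the logarithmic norms would be $h_{K_T+\Lambda}(t)+O(1)$. The inclusion $\Omega^e_{N'}\to\Omega^e_{N'}(\log\Lambda')$ is bounded, and we claim that it gains a factor $p$ on $\ell_z$ whenever $p$ is large and $t$ meets $\Lambda$ modulo $p$.

Indeed, let $w$ be a local equation for a branch of $\Lambda$ through the reduction of $t$. Then $\pi^*(dw/w)$ has a nonzero residue at the reduction $\bar z$. The fibre of $\pi^*\Omega^1_T(\log\Lambda)$ at $\bar z$ is therefore not contained in the image of $\Omega^1_{N',\bar z}$. So a generator of $\pi^*(K_T+\Lambda)$ is not $p$-integral in $\Omega^e_{N',z}$, and its norm there is at least $p$. This proves the claim, and gives
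\[\deg\ell_z\le h_{K_T+\Lambda}(t)-N^{(1)}(t,\Lambda)+O(1).\]
By (V), $\limsup\deg\ell_{z_n}/h(z_n)\le0$. But $\det(T_N/\cG)^\vee$ maps boundedly onto $\ell_z$ for general $z$. This contradicts \eqref{eq_negative}.
\end{proof}

We need a version which is uniform in families. Degrees of subvarieties refer to a fixed projective embedding.

\begin{proposition}\label{prop_uniform}
Let $M$ be smooth and projective, and let $d,A,\epsilon>0$. There is $d'$ such that the following holds for all large $X$. Let $Z\subset M$ be geometrically integral, of degree at most $d$. Let $\Sigma$ be the set of smooth points $x\in Z(\Q)$ with
\[h(x)\le A\log X,\qquad d^-(T_xZ)>\epsilon\log X.\]
Then $\Sigma$ lies in a hypersurface of degree at most $d'$ which does not contain $Z$.
\end{proposition}

\begin{proof}
The varieties $Z$ are parametrized by a quasi-projective part of the Hilbert scheme. For a suitable $d_0$, it is embedded in a finite union of Grassmannians by the space of forms of degree $d_0$ vanishing on $Z$. We may assume that every form of degree $d_0$ vanishing on $\Sigma$ vanishes on $Z$. That space is then cut out by boundedly many points of $\Sigma$, so the Hilbert point $b$ of $Z$ has height $\ll\log X$.

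By Noetherian induction, it suffices to treat general points $b$ of a geometrically irreducible subvariety $B$ of the Hilbert scheme. Let $\overline B$ be a smooth projective model of $B$. Then $\deg T_b\overline B\le C\log X$ for a constant $C$. Choose $m$ with $m\epsilon>C+2$. Let $W$ be a resolution of the closure in $\overline B\times M^m$ of the $m$-th fibre power of the universal family.

Suppose that $z=(b,x_1,\dots,x_m)$ is a general point of $W$, with all $x_i\in\Sigma$. Choose $V_i\le T_{x_i}Z$ with $\deg(T_{x_i}Z/V_i)<-\epsilon\log X$. The space $T_zW/\bigoplus V_i$ has a subspace which maps boundedly and isomorphically to $\bigoplus T_{x_i}Z/V_i$. The corresponding quotient maps boundedly and isomorphically to $T_b\overline B$. Hence $d^-(T_zW)\ge\log X$ for large $X$, while $h(z)\ll\log X$.

By Proposition \ref{prop_free}, all the tuples $(b,x_1,\dots,x_m)$ with $x_i\in\Sigma$ therefore lie in a fixed proper closed subset of the fibre power. For general $b$, this gives a form of fixed multidegree $(d',\dots,d')$ which vanishes on $\Sigma^m$ but not on $Z^m$. A tensor power of an injective linear map is injective. So the restriction to $\Sigma$ of forms of degree $d'$ on $Z$ is not injective.
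\end{proof}

\subsection{The counting bound}

The degree of a closed subset will mean the sum of the degrees of its components.

\begin{proposition}\label{prop_count}
Let $M$ be smooth and projective, let $a\ge0$, and let $d,A,\epsilon>0$. Uniformly for closed subsets $Z\subset M$ of degree at most $d$, we have
\[\#\{x\in Z(\Q):h(x)\le A\log X,\ d^+(T_xZ)\le a\log X\}\ll X^{a+\epsilon}.\]
\end{proposition}

\begin{proof}
We use induction on $\dim Z$, for all $M$ at once. The case of dimension $0$ is clear. The hypothesis on $x$ is inherited by closed subsets containing $x$. We may therefore discard subsets of smaller dimension and bounded degree, and assume that $Z$ is geometrically integral and smooth at $x$.

For each $x$, some ratio $u$ of homogeneous coordinates is regular at $x$ and satisfies $|u(x)|\le1$ and $\|du|_{T_xZ}\|_\infty\gg1$. There are finitely many such ratios, so we may fix $u$. Choose an integer $J$ with $J\epsilon>a+2\epsilon$. For $0\le j\le J$, put
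\[Q_j=\lceil X^\epsilon\rceil^j,\qquad n_j=\lfloor Q_ju(x)\rfloor.\]
Let $Z_j\subset M\times\P^1$ be the closure of the graph of $Q_ju-n_j$ on $Z$, and let $x_j\in Z_j$ be the lift of $x$. Then $Z_j$ has bounded degree, and $h(x_j)\ll\log X$. Passing to the graph does not decrease the tangent norm at any place. At the real place it multiplies volumes by a factor $\gg Q_j$. Hence
\[\deg T_{x_j}Z_j\le(a-j\epsilon)\log X+O(1).\]

Say that $x$ is free at level $j$ if $d^-(T_{x_j}Z_j)\le\epsilon\log X$. For large $X$, this implies
\begin{equation}\label{eq_level}
d^+(T_{x_j}Z_j)\le(a-j\epsilon+2\epsilon)\log X.
\end{equation}
In particular, no point is free at level $J$. By Proposition \ref{prop_uniform}, the points with a given value of $n_j$ which are not free at level $j$ lie in a proper closed subset of $Z$ of bounded degree. The points which are not free at level $0$ are thus covered by induction.

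Each remaining point is free at some level $j$ and not free at level $j+1$. There are $O(X^{(j+1)\epsilon})$ values of $n_{j+1}$, and each of them determines $n_j$. For each value, the points $x_j$ lie in a proper closed subset of $Z_j$ of bounded degree, and they satisfy \eqref{eq_level}. By induction there are $O(X^{a-j\epsilon+3\epsilon})$ of them. The total is $O(X^{a+4\epsilon})$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Weighted boxes}

Let $S=\operatorname{Spec}\Q[c_2,\dots,c_{2g+1}]$, and let $t\in\G_m$ multiply $c_i$ by $t^{2i}$. Let $\cP$ be a smooth quasi-projective variety with an action of $\G_m$ and a proper equivariant morphism to $S$. Fix a smooth compactification $\overline\cP$.

Suppose that $x\in\cP(\Q)$ lies over $\cF(X)$. We give $T_x\cP$ the norms of $T_x\overline\cP$ at the finite places. At the real place, we pull back the metric along the action of $X^{-1/2}\in\G_m(\R)$. We write $\deg_X$ for degrees computed with these norms.

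A function or differential form has \emph{weight} $w$ if pullback by $t$ multiplies it by $t^{2w}$. By properness, $x$ is integral and $X^{-1/2}\cdot x$ lies in a fixed compact subset of $\cP(\R)$. A regular form of weight $w$ is therefore bounded at the finite places, and has norm $O(X^w)$ at the real place.

\begin{corollary}\label{cor_weighted}
Let $Z\subset\cP$ be closed and geometrically irreducible, and let $a,A,\epsilon>0$. There is a dense open subset $Z^\circ\subset Z$ containing only $O(X^{a+\epsilon})$ rational points $x$ over $\cF(X)$ with
\[h(x)\le A\log X,\qquad\deg_XT_xZ\le a\log X+O(1).\]
\end{corollary}

\begin{proof}
Fix an integer $n>1/\epsilon$. Let $M$ be a smooth projective model of $Z\times\G_m$ on which
\[(x,t)\mapsto(x,t^{-n}\cdot x,t)\in\overline\cP\times\overline\cP\times\P^1\]
is a morphism. Let $t$ be an integer in $[X^{1/2n},2X^{1/2n}]$, and suppose that $(x,t)$ is general. The kernel of $dt$ on $T_{(x,t)}M$ maps boundedly to $T_xZ$, with the norms just defined. Thus
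\[\deg T_{(x,t)}M\le\deg_XT_xZ+2\log t+O(1).\]
We also have $h(x,t)\ll\log X$. By Proposition \ref{prop_free}, $d^+(T_{(x,t)}M)\le(a+3\epsilon)\log X$ if $(x,t)$ is general and $X$ is large. For general $x$, only boundedly many values of $t$ are excluded, so a suitable $t$ exists. Now apply Proposition \ref{prop_count} to $M$.
\end{proof}

\section{Differential forms on the universal Jacobian}\label{sec_forms}

\subsection{The forms}

The equation $y^2=f(x)$, completed by a smooth point at infinity, defines a flat family of integral, locally planar curves over all of $S$ \cite[\S3.3]{LT2}. Let $\cJ\to S$ be its relative Jacobian, and let $\overline\cJ\supset\cJ$ be the compactified Jacobian, which parametrizes torsion-free sheaves of rank $1$ and degree $0$. The morphism $\overline\cJ\to S$ is projective and flat, and $\cJ$ is dense in every fibre \cite{AIK}. The substitution $(x,y)\mapsto(t^2x,t^{2g+1}y)$ gives an action of $\G_m$ on $\overline\cJ$.

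For $1\le i\le g$, let $\omega_i$ be the invariant relative differential on $\cJ$ corresponding to $x^{i-1}dx/2y$. It has weight $i-g-\frac12$. Write $S=S_0\times\A^g$, where $S_0$ has coordinates $c_2,\dots,c_{g+1}$. For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,g\}$, define
\[\xi_I=dc_{g+2}\wedge\dots\wedge dc_{2g+1}\wedge\omega_{i_1}\wedge\dots\wedge\omega_{i_k}\in H^0(\cJ,\Omega^{g+k}_{\cJ/S_0}).\]

\begin{lemma}\label{lem_forms}
The morphism $\overline\cJ\to S_0$ is smooth, and each $\xi_I$ extends to a regular section of $\Omega^{g+k}_{\overline\cJ/S_0}$.
\end{lemma}

\begin{proof}
We use the criterion of Fantechi, G\"ottsche and van Straten \cite[\S\S B, C]{FGS}. For a family of integral, locally planar curves over a smooth base, it says that the total space of the compactified Jacobian is smooth along the fibre over a curve $C$ if the first-order deformations of the local equations span $\mathcal O_C$ modulo the conductor.

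Over an algebraically closed field, write $f=q^2f_1$ with $f_1$ squarefree. The conductor is $(q,y)$, and $\deg q\le g$. In a fibre of $S\to S_0$, we may add to $f$ any polynomial of degree less than $g$. The criterion therefore applies, so the flat morphism $\overline\cJ\to S_0$ has smooth fibres.

The complement of $\cJ$ lies over the discriminant locus, and is nowhere dense in each fibre. It has codimension at least $2$, and so $\xi_I$ extends.
\end{proof}

\begin{lemma}\label{lem_generic}
Let $F$ be a field of characteristic $0$, let $f_0\in F[x]$ be monic of degree $2g+1$, and let $c,s$ be indeterminates.
\begin{enumerate}
\item The Jacobian of $y^2=f_0(x)+s$ has no nonzero point over $F(s)$.
\item The polynomial $f_0+cx$ has $2g$ distinct critical values. If $g\ge2$, the Jacobian of $y^2=f_0(x)+cx+s$ has geometric endomorphism ring $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group in question is the Picard group of the affine curve. That curve is the generic fibre of $y^2-f_0(x):\A^2_F\to\A^1_F$, so its Picard group is a quotient of $\operatorname{Pic}\A^2_F=0$.

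(2) The polynomial $f_0'+c$ has simple roots $x_i$. The derivative of the $i$-th critical value with respect to $c$ is $x_i$, so these values are distinct. The Galois group of $f_0+cx+s$ over $\overline{F(c)}(s)$ is therefore transitive and generated by transpositions, and so equals $S_{2g+1}$. In characteristic $0$ and degree at least $5$, this implies that the endomorphism ring is $\Z$ \cite{Zar}.
\end{proof}

We also use two facts about an irreducible subvariety $Y$ of dimension $k$ in a simple complex abelian variety of dimension $g$.
\begin{enumerate}
\item[(a)] The wedge product of $k$ linearly independent invariant $1$-forms does not vanish identically on $Y$ \cite[\S II]{Ran}.
\item[(b)] If $k<g$, then the Gauss map $Y\dashrightarrow\operatorname{Gr}(k,g)$ is generically finite \cite[\S4]{GH}.
\end{enumerate}

\subsection{A first upper bound}

Let $\cJ^\times\subset\cJ$ be the open set of pairs $(f,P)$ with $\Delta(f)\ne0$ and $P\ne0$. Call a rational point of $\cJ^\times$ \emph{$A$-small} if it lies over $\cF(X)$ and has height at most $A\log X$. For a subvariety $Z\subset\cJ^\times$, let $n_A(Z)$ be the number of $f\in\cF(X)$ which lie under an $A$-small point of $Z$.

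\begin{proposition}\label{prop_first}
Let $Z\subset\cJ^\times$ be closed and geometrically irreducible. Let $B$ be the closure of its image in $S$, and put $k=\dim Z-\dim B$. For any $A,\epsilon>0$, there is a dense open subset $Z^\circ\subset Z$ with $n_A(Z^\circ)\ll X^{E+\epsilon}$. If $g\ge2$, then we can achieve $n_A(Z^\circ)\ll X^{E-1/2+\epsilon}$ unless $B=S$ and $k=1$.
\end{proposition}

\begin{proof}
Let $B_0$ be the closure of the image of $B$ in $S_0$.

\emph{Case 1: $B\ne B_0\times\A^g$.} The general fibres of $B\to B_0$ are proper closed subsets of $\A^g$ of bounded degree. The shortest side of our box in $\A^g$ has length $\gg X^{g+2}$. So the image of a suitable $Z^\circ$ contains only $O(X^{D-g-2})$ elements of $\cF(X)$. No bound on heights is used in this case.

\emph{Case 2: $B=B_0\times\A^g$ and $k=0$.} We can take $Z^\circ$ to be finite \'etale over an open set $B^\circ\subset B$, and given by a single equation $G(f,Y)=0$ whose leading coefficient is invertible on $B^\circ$. Fix $c_2,\dots,c_{2g}$ so that the line with coordinate $s=c_{2g+1}$ meets $B^\circ$. Then $G$ specializes to a polynomial in $\Z[s,Y]$ with coefficients of size $X^{O(1)}$. It has no root in $\Q(s)$, by Lemma \ref{lem_generic}(1).

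For an irreducible polynomial in $\Z[s,Y]$ of bounded degree, with coefficients at most $H$, the number of integers $|s|\le R$ at which it becomes reducible is $\ll R^{1/2}(HR)^\epsilon$ \cite{Wal}. Apply this to the irreducible factors of $G$, with $R=X^{2g+1}$. Summing over the lines gives $O(X^{D-g-1/2+\epsilon})=O(X^{E-1+\epsilon})$.

\emph{Case 3: $B=B_0\times\A^g$ and $k\ge1$.} The Jacobian over the generic point of $B$ is geometrically simple, by Lemma \ref{lem_generic}(2). Let $x\in Z(\Q)$ be a general point over $\cF(X)$, and let $V_0$ be the kernel of $T_xZ\to TS_0$. It has dimension $g+k$, and $\xi_{\{1,\dots,k\}}$ is nonzero on it by fact (a). By Lemma \ref{lem_forms} and \eqref{eq_degree},
\[\deg_XV_0\le\Big(\sum_{i=g+2}^{2g+1}i-\frac{k(2g-k)}2\Big)\log X+O(1).\]
Choose a transcendence basis $(c_i)_{i\in I_0}$ of $\Q(B_0)$. The forms $dc_i$ with $i\in I_0$ show that $\deg_X(T_xZ/V_0)\le\sum_{i\in I_0}i\log X+O(1)$. Corollary \ref{cor_weighted} now gives
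\[n_A(Z^\circ)\ll X^{D-k(2g-k)/2+\epsilon},\]
with a further factor $X^{-2}$ if $B\ne S$. Finally, $k(2g-k)/2$ equals $g-\frac12$ for $k=1$, and is at least $g$ for $2\le k\le g$.
\end{proof}

\section{Families of curves in the universal Jacobian}\label{sec_rigid}

In this section $g\ge2$, and $Z\subset\cJ^\times$ is a geometrically irreducible closed subvariety of dimension $2g+1$ which dominates $S$. One example is the universal affine curve $\cC$, embedded by $Q\mapsto[Q-P_\infty]$. Its images under multiplication by nonzero integers give infinitely many others.

\subsection{Brackets}

By Lemma \ref{lem_forms}, the form $\Omega_i=dc_2\wedge\dots\wedge dc_{2g+1}\wedge\omega_i$ is regular on $\overline\cJ$. It has weight $E+i-1$. Let $\Omega$ be the restriction of $\Omega_1$ to $Z$, which is nonzero by fact (a). Put $u=\Omega_2|_Z/\Omega\in\Q(Z)$. When $Z=\cC$, this is the coordinate $x$.

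For $F_1,\dots,F_{2g+1}\in\Q(Z)$, define
\[\{F_1,\dots,F_{2g+1}\}=dF_1\wedge\dots\wedge dF_{2g+1}/\Omega.\]
We build finite lists $\cR_m$ of rational functions, each carrying a formal weight in $\frac12\Z$. The list $\cR_0$ consists of the $c_i$, with $\wt c_i=i$, and of $u$, with $\wt u=1$. We obtain $\cR_{m+1}$ by adjoining to $\cR_m$ all brackets of its members, with
\[\wt\{F_1,\dots,F_{2g+1}\}=\sum_i\wt F_i-E.\]
A function may occur more than once, with different weights. Put $\cR=\cR_{2g+3}$.

For $F\in\cR$ and general $z\in Z(\Q)$, define
\[e_z(F)=\sum_p\log^+|F(z)|_p+\log^+|X^{-\wt F}F(z)|.\]
This measures how far $F(z)$ is from being an integer of size at most $X^{\wt F}$.

\begin{proposition}\label{prop_defect}
There is a constant $C=C(g)$ with the following property. For any $A,\epsilon>0$ and $0<\theta\le1$, there is a dense open subset of $Z$ containing only $O(X^{E-\theta/C+\epsilon})$ points $z$ which are $A$-small and satisfy $e_z(F)\ge\theta\log X$ for some $F\in\cR$.
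\end{proposition}

\begin{proof}
Let $\cP=\overline\cJ\times(\P^1)^{\cR}$, where the coordinate indexed by $F$ has weight $\wt F$. Replace $Z$ by the closure of the graph of the functions in $\cR$.

Let $z$ be a general rational point over $\cF(X)$. Put $\tau_p=-\log\|\Omega(z)\|_p$ and $\tau_\infty=-\log(X^{-E}\|\Omega(z)\|_\infty)$, where the norms are taken on $\det(T_zZ)^\vee$. Since $\Omega_1$ is regular of weight $E$, we have $\tau_v\ge-\gamma_v$ for constants $\gamma_v$ which vanish at almost all places. By \eqref{eq_degree},
\[\tau:=\sum_v\tau_v=E\log X-\deg_XT_zZ.\]

Clearly $e_z(c_i)=0$. Since $u\Omega$ is the restriction of a regular form of weight $E+1$, we have $e_z(u)\le\tau+O(1)$. On $\P^1$, the differential of the coordinate has a double pole at infinity. For $F\in\cR$ this gives
\[\|dF\|_p\ll\max(1,|F|_p)^2,\qquad\|dF\|_\infty\ll X^{\wt F}\max(1,|X^{-\wt F}F|)^2,\]
with implied constant $1$ for almost all $p$. It follows that
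\[e_z(\{F_1,\dots,F_{2g+1}\})\le\tau+2\sum_ie_z(F_i)+O(1).\]
By induction, $e_z(F)\le C\tau+O(1)$ for all $F\in\cR$, where $C$ depends only on $g$. The points in the statement therefore satisfy $\deg_XT_zZ\le(E-\theta/C)\log X+O(1)$, and Corollary \ref{cor_weighted} applies.
\end{proof}

\begin{corollary}\label{cor_negative}
Suppose that some member of $\cR$ of negative weight is nonzero. Then for any $A,\epsilon>0$ there is a dense open subset $Z^\circ\subset Z$ with $n_A(Z^\circ)\ll X^{E-1/(2C)+\epsilon}$.
\end{corollary}

\begin{proof}
If $\wt F\le-\frac12$ and $F(z)\ne0$, then the product formula gives $e_z(F)\ge\frac12\log X$.
\end{proof}

\subsection{Recovering the universal curve}

The next proposition is purely geometric, and does not use (V).

\begin{proposition}\label{prop_rigid}
Suppose that every member of $\cR$ of negative weight is zero. Then there is a dominant rational map $Z\dashrightarrow\cC$ over $S$, defined over $\Q$.
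\end{proposition}

\begin{proof}
Write $c=(c_2,\dots,c_{2g})$ and $s=c_{2g+1}$. Let $K=\Q(S)$, and let $K'$ be its algebraic closure in $\Q(Z)$. Let $\Gamma/K'$ be the smooth projective curve with function field $\Q(Z)$. It maps to the generic Jacobian $J$.

Put $v=\{c,s,u\}$, which has weight $g+\frac12$. On $\Gamma$ we have $du=v\omega_1$. By fact (a), no nonzero combination of $\omega_1$ and $\omega_2$ vanishes on $\Gamma$. So $u=\omega_2/\omega_1$ is nonconstant on $\Gamma$, and $v\ne0$.

Let $\Gamma_0$ be the smooth projective curve with function field $K'(u,v)$. The differential $du/v$ on $\Gamma_0$ pulls back to $\omega_1$, and so is holomorphic. Under the composite
\begin{equation}\label{eq_hom}
\Jac\Gamma_0\longrightarrow\Jac\Gamma\longrightarrow J_{K'},
\end{equation}
the form $\omega_1$ pulls back to $\deg(\Gamma/\Gamma_0)\,du/v$. This homomorphism is therefore nonzero. It is surjective because $J$ is geometrically simple.

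\emph{Step 1: $c,u,v$ are algebraically independent.} The functions $c,s,u$ are independent, since $v\ne0$. If $v$ were algebraic over $\Q(c,u)$, then $\Gamma_0$ would be geometrically defined over $\overline{\Q(c)}$. By \eqref{eq_hom}, $J$ would then have potentially good reduction at every point of the $s$-line. But Lemma \ref{lem_generic}(2) gives a value of $s$ at which the curve is irreducible with exactly one node. The reduction of $J$ there is semistable of toric rank $1$, a contradiction.

\emph{Step 2: an equation for $\Gamma_0$.} By Step 1, the bracket $j=\{c,u,v\}$ is nonzero. Its weight is
\[(D-2g-1)+1+(g+\tfrac12)-E=0.\]
Use $c,u,v$ as coordinates on $Z$, and let $w$ be one of them. Replacing $w$ by $F$ in the bracket defining $j$ gives $j\,\partial F/\partial w$, with weight $\wt F-\wt w$.

For $F=j$ this weight is negative. So all the partial derivatives of $j$ vanish. As $Z$ is geometrically irreducible, $j\in\Q^\times$. Up to nonzero constants, the partial derivatives of $s$ of order at most $2g+2$ therefore belong to $\cR$. Each differentiation lowers the weight by at least $1$, and the derivatives of negative weight vanish. Hence $s$ is a polynomial in $c,u,v$, with rational coefficients and of weighted degree at most $2g+1$.

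The definition of $v$ gives $v=\pm j\,\partial s/\partial v$. Integrating, we find
\begin{equation}\label{eq_curve}
\lambda v^2=s+\varphi(c,u),
\end{equation}
where $\lambda\in\Q^\times$, and $\varphi\in\Q[c,u]$ has weighted degree at most $2g+1$. This is a model of $\Gamma_0$ over $K$, and it shows that $\Gamma_0$ has genus at most $g$. So \eqref{eq_hom} is an isogeny. Moreover $\varphi$ has degree $2g+1$ in $u$, and its leading coefficient is a rational number.

\emph{Step 3: identifying $\Gamma_0$.} Since $\operatorname{End}(J_{\overline K})=\Z$, the geometric homomorphisms $\Jac\Gamma_0\to J$ form an infinite cyclic group. The Galois group of $K$ acts on it through the character of $K(\sqrt\delta)$, for some $\delta\in K^\times$. By \eqref{eq_hom}, $\sqrt\delta\in K'$. The variety $\Jac\Gamma_0$ is $K$-isogenous to the quadratic twist $J^\delta$.

The Galois module $J[\ell]$ is irreducible for every prime $\ell$. Indeed, the Galois image contains $\operatorname{Sp}_{2g}(\mathbb F_\ell)$ for odd $\ell$ \cite{AC}, and $J[2]$ is the standard module of $S_{2g+1}$. Every finite $K$-subgroup of $J^\delta$ is therefore of the form $J^\delta[n]$, and so $\Jac\Gamma_0\cong J^\delta$. This abelian variety has only one principal polarisation. By the Torelli theorem for hyperelliptic curves, $\Gamma_0$ is $K$-isomorphic to $\delta y^2=f(x)$.

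The latter curve has exactly one $K$-rational Weierstrass point. So the isomorphism has the form $u=\alpha x+\beta$, with $\alpha,\beta\in K$. Comparing discriminants gives
\[\operatorname{disc}_u(s+\varphi)\in\Q^\times\cdot\alpha^{2g(2g+1)}\Delta(f).\]
The left-hand side is a polynomial of weighted degree at most $2g(2g+1)$, and $\Delta(f)$ is irreducible of exactly that weighted degree. It follows first that $\alpha$ has no poles on $S$, and then that $\alpha\in\Q^\times$.

Thus $s+\varphi(c,\alpha x+\beta)=\mu f(x)$ with $\mu\in\Q^\times$. By \eqref{eq_curve}, we may take $\delta=\lambda\mu\in\Q^\times$. Now $\sqrt\delta\in\Q(Z)$, and $Z$ is geometrically irreducible, so $\delta$ is a square in $\Q$. Hence $K(u,v)$ is isomorphic over $K$ to $\Q(\cC)$.
\end{proof}

\section{Applications to heights}\label{sec_applications}

\subsection{The main term}

An affine rational point of $C_f$ has the form $(a/d^2,b/d^{2g+1})$, with $a,b\in\Z$, $d\ge1$ and $(a,d)=1$. Let $\cF_\theta(X)$ be the set of $f\in\cF(X)$ having such a point with
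\begin{equation}\label{eq_theta}
\max(d^2,|a|/X)\le X^\theta.
\end{equation}
For $Z=\cC$, this is the condition $e_z(u)\le\theta\log X$. The following count is unconditional.

\begin{proposition}\label{prop_main_term}
Let $g\ge2$, and let $\theta>0$ be sufficiently small in terms of $g$. Then $\#\cF_\theta(X)=\kappa_gX^E+O(X^{E-\theta})$.
\end{proposition}

\begin{proof}
We first count pairs consisting of a polynomial and a point. Fix $d$. A tuple $(c_2,\dots,c_{2g},a,b)$ determines $c_{2g+1}$, and this number is an integer if and only if
\[b^2\equiv a^{2g+1}+c_2a^{2g-1}d^4+\dots+c_{2g}ad^{4g}\pmod{d^{4g+2}}.\]
When $(a,d)=1$, the right-hand side is $a$ times the square of a unit modulo $d^{4g+2}$, by Hensel's lemma. So it has as many square roots as $a$ does. The admissible tuples therefore have density $\phi(d)d^{-4g-3}$, where $\phi$ is Euler's function.

The real conditions define a semialgebraic region of volume
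\[d^{2g+3}X^E\vol\big(\mathcal B_g\cap\{|x|\le X^\theta/d^2\}\big).\]
Applying Davenport's lemma \cite{Dav} in each residue class, and summing over $d$, produces a total error $O(X^{E-1+O(\theta)})$. The part of $\mathcal B_g$ with $|x|>R\ge1$ has volume $O(R^{1/2-g})$. Removing the restrictions on $x$ and $d$ therefore costs $O(X^{E-(g-1)\theta})$. Since $\sum_d\phi(d)d^{-2g}=\zeta(2g-1)/\zeta(2g)$, the number of pairs is $2\kappa_gX^E+O(X^{E-\theta})$.

There are $O(X^{D-2g+O(\theta)})$ pairs with $b=0$ or $\Delta(f)=0$, since in those cases $c_2,\dots,c_{2g},a,d$ leave boundedly many choices. Two points with distinct $x$-coordinates determine $c_{2g}$ and $c_{2g+1}$, once the other coefficients are given. So there are $O(X^{D-2g+2+O(\theta)})$ triples consisting of a polynomial and two such points. Both quantities are $O(X^{E-1/2+O(\theta)})$. Every other polynomial which has been counted has been counted exactly twice.
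\end{proof}

\subsection{Points of small canonical height}

For $z=(f,P)\in\cJ^\times(\Q)$ with $f\in\cF(X)$, we have
\begin{equation}\label{eq_compare}
h(z)\ll_g\widehat h_\Theta(P)+\log X,\qquad\widehat h_\Theta(P)\ll_g h(z).
\end{equation}
This is the Silverman--Tate comparison of heights on an abelian scheme \cite[Appendix A]{DGH}. An explicit form of the first inequality, in terms of Kummer coordinates, is \cite[Theorem 1.3]{LT2}.

\begin{proposition}\label{prop_structure}
Let $g\ge2$, and fix $\theta$ as in Proposition \ref{prop_main_term}. There is $\eta=\eta(g)>0$ such that, for every $A$, only $O_A(X^{E-\eta})$ elements of $\cF(X)-\cF_\theta(X)$ lie under an $A$-small point of $\cJ^\times$.
\end{proposition}

\begin{proof}
We first treat points of $\cC$. On a dense open subset, the assertion follows from Proposition \ref{prop_defect} with $F=u$. A proper closed irreducible subset of $\cC$ has $B\ne S$ or $k=0$. So Proposition \ref{prop_first} and Noetherian induction deal with the rest of $\cC$.

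Now let $Z\subset\cJ^\times$ be closed and geometrically irreducible. By Noetherian induction again, it suffices to treat a dense open subset of $Z$. Proposition \ref{prop_first} does this unless $Z$ is as in \S\ref{sec_rigid}. Corollary \ref{cor_negative} does it unless all members of $\cR$ of negative weight vanish. In the remaining case, Proposition \ref{prop_rigid} sends the general $A$-small points of $Z$ to $A'$-small points of $\cC$, for some constant $A'$, without changing $f$. Those points have already been treated.

The savings in the exponent depend only on $g$, and only finitely many varieties $Z$ are used for each $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $g\ge2$. The upper bound and the last assertion of (1) follow from \eqref{eq_compare} and Propositions \ref{prop_main_term} and \ref{prop_structure}. Conversely, a point $Q$ satisfying \eqref{eq_theta} gives a nonzero class $[Q-P_\infty]$ of canonical height $\ll_g\log X$. All but $O(X^{D/2})$ polynomials have $\Ht(f)\ge X^{1/2}$, and $D/2<E-1$. So if $A_0$ is large enough in terms of $g$, then $N_A(X)\ge\#\cF_\theta(X)-O(X^{E-1})$.

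Suppose that $g=1$. The upper bound follows from \eqref{eq_compare}, Proposition \ref{prop_first} and Noetherian induction. For the lower bound, choose integers with
\[|c_2|\le X^2,\qquad|x|\le X/4,\qquad1\le y\le X^{3/2}/2,\]
and solve $y^2=f(x)$ for $c_3$. This gives $\gg X^{9/2}$ pairs of a polynomial and a point, of which $O(X^3)$ have $\Delta(f)=0$.

Two distinct such points on the same curve determine $f$, and they satisfy $x_1-x_2\mid y_1^2-y_2^2$. By the divisor bound, there are $O(X^{4+\epsilon})$ such pairs of points. Hence $\gg X^{9/2}$ distinct polynomials occur, and we conclude as before.
\end{proof}

\subsection{Points of the theta divisor}

The last step is a uniform height bound, of the kind deduced from Vojta's conjecture for curves by Ih \cite{Ih}.

\begin{lemma}\label{lem_theta}
Let $g\ge2$. There is $A=A(g)$ such that, for all but $O(X^{D-g-2})$ polynomials $f\in\cF(X)$, every nonzero point of $\Theta(\Q)$ is $A$-small.
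\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to treat the general points of a geometrically irreducible closed subvariety $Z\subset\cJ^\times$ contained in the universal theta divisor. We use the notation of the proof of Proposition \ref{prop_first}. In Case 1 we discard the polynomials concerned. In Case 2 the map $Z\to S$ is generically finite, so its general points over $\cF(X)$ have height $\ll\log X$.

In Case 3 we have $1\le k\le g-1$. Let $\gamma:Z\dashrightarrow\operatorname{Gr}(k,g)$ be the fibrewise Gauss map, formed using $\omega_1,\dots,\omega_g$. By fact (b), general points $z$ over $\cF(X)$ satisfy
\[h(z)\ll h(\gamma(z))+\log X.\]

Let $M$ be a smooth projective model of $Z$ which maps to a compactification of $\overline\cJ$. The Pl\"ucker coordinates of $\gamma$ are the top-degree forms $\bigwedge_{i\in I_0}dc_i\wedge\xi_I$, with $|I|=k$. By Lemma \ref{lem_forms}, they are regular on the part of $M$ lying over $S$, which is proper over $S$. Over $\cF(X)$ they are therefore bounded at the finite places, and have norm $X^{O(1)}$ at the real place. The product formula and (V) give
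\[h(\gamma(z))\le h_{K_M}(z)+O(\log X)\le\epsilon h(z)+O(\log X)\]
for general $z$. Taking $\epsilon$ small, we obtain $h(z)\ll\log X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_theta}]
Let $Q$ be an unexpected point of degree $m<g$. Its conjugates have distinct $x$-coordinates, so their sum minus $mP_\infty$ is a reduced divisor. Its class is a nonzero point of $\Theta(\Q)$ \cite[\S3.2]{LT2}. Hence
\[\cF_\theta(X)\subset\{f\in\cF(X):C_f\text{ has an unexpected point of degree}<g\}\subset\{f\in\cF(X):\Theta(\Q)\ne\{0\}\}.\]
By Lemma \ref{lem_theta} and Proposition \ref{prop_structure}, the first and last sets differ by $O(X^{E-\eta})$ elements. Proposition \ref{prop_main_term} completes the proof.
\end{proof}

\end{document}
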